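\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dM}{\mathsf d_M}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Win}[1]{\mathcal{W}^{\mathrm{in}}_{#1}}
\newcommand{\ball}{\mathsf B}
\newcommand{\Haus}{\mathsf H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\pr}{pr}

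\title{Inner and outer Wasserstein distances on analytic cycle spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalletti, Cecchi and Lerario proved that the inner $2$-Wasserstein distance on a component of the Barlet space of a compact K\"ahler manifold is finite, complete and geodesic. We show that, for every $1\le p\le\infty$, the inner $p$-Wasserstein distance is H\"older equivalent to the outer one and induces the Barlet topology. In particular, the resulting metric space is compact. On a linear system of divisors with multiplicities at most $m$, the two distances are bi-Lipschitz equivalent for $p<2m/(m-1)$, and this range is optimal. For $p=2$ we determine both distances up to constants, in terms of the volume of an explicit sublevel set. On general Barlet components no uniform H\"older exponent exists.
\end{abstract}
\maketitle
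\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How much more does it cost to transport one complex subvariety onto another if all the intermediate measures must come from subvarieties too? The constrained problem was introduced for projective hypersurfaces by Antonini, Cavalletti and Lerario \cite{ACL}, and for analytic cycles on K\"ahler manifolds by Cavalletti, Cecchi and Lerario \cite{CCL}. The main theorem of \cite{CCL} says that the constrained cost is always finite and is attained. Here we compare it with the unconstrained cost.

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, with distance $\dM$. Let $B$ be a connected component of the Barlet space of nonzero effective $q$-cycles in $M$. This is a compact reduced complex space. We embed it real-analytically in a Euclidean space and write $|\gamma-\eta|$ for the Euclidean distance between two cycles. The support of $\gamma$ is denoted by $|\gamma|$. Its volume measure, counted with multiplicities and normalized to have mass one, is denoted by $\mu(\gamma)$. The map $\mu$ is a topological embedding for the narrow topology \cite[Proposition~3.2]{CCL}.

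For $1\le p\le\infty$, the \emph{outer Wasserstein distance} is
\[
 \W_p(\gamma,\eta):=\inf_\pi\|\dM\|_{L^p(\pi)},
\]
where $\pi$ runs over the couplings of $\mu(\gamma)$ and $\mu(\eta)$. Given $A\subset B$, the \emph{inner Wasserstein distance} $\Win{p,A}(\gamma,\eta)$ is the infimum of the $\W_p$-lengths of continuous paths from $\gamma$ to $\eta$ in $A$. Both distances are nondecreasing in $p$, and $\W_p\le\Win{p,A}$.

By \cite[Theorems~3.5 and~3.14]{CCL}, the distance $\Win{2,A}$ is finite, complete and geodesic for every connected analytic subset $A$. The proof estimates one analytic arc at a time, so it does not decide whether the diameter is finite or which topology the distance induces. For hypersurfaces of degree $d$ in $\CP^n$, compactness was proved in \cite{ACL} for $p$ close to $1$. Yang \cite{Yang} extended this to $1\le p\le2$, with the sharp H\"older exponent $1/d$ in terms of the coefficients. For $p=2$, Yang also identified the completion of a generic locus in an irreducible subvariety of a Chow variety with the normalization of that subvariety, again with a H\"older bound. Those arguments use the Fubini--Study metric and a potential built from Chow forms. Our first result needs neither projectivity nor a restriction on $p$.

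\begin{introtheorem}\label{A}
Let $A\subset B$ be a connected analytic subset or, more generally, a connected compact subanalytic subset. There are $C,\alpha,\beta>0$ such that
\[
 C^{-1}|\gamma-\eta|^{\beta}\le \W_p(\gamma,\eta)\le\Win{p,A}(\gamma,\eta)\le C|\gamma-\eta|^{\alpha}
\]
for all $\gamma,\eta\in A$ and all $1\le p\le\infty$. Hence $(A,\Win{p,A})$ is a compact geodesic space, and its topology is the Barlet topology.
\end{introtheorem}

This is proved in Section~\ref{sec:holder}. In particular, the largest of these distances, $\Win{\infty,A}$, is bounded by a constant times a power of the smallest, $\W_1$. The idea is to mark finitely many points on each cycle, subanalytically in the cycle, so that their speeds control the normal speed everywhere. Lengths of deformations are then bounded by Euclidean lengths in a bounded subanalytic set, to which a decomposition theorem of Kurdyka \cite{K92} applies.

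The best comparison one could hope for is a linear one, $\Win{p,A}\le C\W_p$. We prove it for linear systems. Let $L$ be a holomorphic line bundle on $M$, and let $E\subset H^0(M,L)$ be a subspace of dimension at least two, with a Hermitian norm. The divisors $\Div s$, $s\in E\setminus\{0\}$, form a connected analytic set $A$ of cycles. It is parametrized by $\mathbb P(E)$, and so carries a Fubini--Study distance $\mathsf d_{\mathrm{FS}}$. Let $m$ be the largest multiplicity of a member of $A$ at a point of $M$, and put
\[
 p_m:=\frac{2m}{m-1}\in(2,\infty].
\]

\begin{introtheorem}\label{B}
Let $A$ be a linear system as above and let $1\le p<p_m$. There is $C>0$ such that, on $A\times A$,
\[
 \W_p\le\Win{p,A}\le C\,\W_p
 \qquad\text{and}\qquad
 \Win{p,A}\le C\,\mathsf d_{\mathrm{FS}}^{1/m}.
\]
Moreover, there is $\varepsilon>0$ such that, whenever $s_0\ne0$ and $\|s_1-s_0\|\le\varepsilon\|s_0\|$,
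\begin{equation}\label{eq:formula}
 C^{-1}\vol\{|s_0|<|s_1-s_0|\}\le\W_2(\Div s_0,\Div s_1)^2\le C\vol\{|s_0|<|s_1-s_0|\}.
\end{equation}
\end{introtheorem}

This is proved in Section~\ref{sec:linear}. The range always contains $p=2$. Thus, in the setting of \cite{ACL}, quadratic transport through hypersurfaces is as efficient as unconstrained transport, up to a factor depending only on $n$ and $d$, however singular the hypersurfaces are. To our knowledge, a linear comparison of this kind was previously available only in special cases, such as zero-cycles, and locally near smooth reduced cycles \cite[Theorem~3.17 and Section~5]{CCL}. The theorem also extends Yang's exponent $1/d$ to all $p<2d/(d-1)$. For a base-point-free system, \eqref{eq:formula} shows that the H\"older exponent at a given divisor is its log canonical threshold (Corollary~\ref{cor:lct}). Singularity exponents already appear in the upper bounds of \cite{Yang}.

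The number $p_m$ is known as the integrability threshold for the gradient of a planar Dirichlet-minimizing $m$-valued function \cite{Spadaro}. It is also the threshold for our problem, even though the inner distance is free to choose its paths. Furthermore, the linear comparison fails for general Barlet components.

\begin{introtheorem}\label{C}
\leavevmode
\begin{enumerate}
\item[(i)] Let $n,d\ge2$ and let $A$ be the space of all hypersurfaces of degree $d$ in $\CP^n$, so that $m=d$. Then $\Win{p,A}/\W_p$ is unbounded for every $p_d<p\le\infty$.
\item[(ii)] Let $m\ge2$ and let $A$ be the linear system on $\CP^2$ spanned by $y^m$, $xz^{m-1}$ and $z^m$. Then $\Win{p,A}/\W_p$ is unbounded for $p=p_m$.
\item[(iii)] For every $\varepsilon>0$ there is a smooth projective fourfold with a Barlet component $B$, consisting of smooth reduced curves, on which $\Win{1,B}/(\W_\infty)^{\varepsilon}$ is unbounded.
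\end{enumerate}
\end{introtheorem}

Here projective spaces carry the Fubini--Study metric. By (i) and (ii), for $m\ge2$ the range in Theorem~\ref{B} is exactly the set of exponents for which the bi-Lipschitz comparison holds on all linear systems with multiplicities at most $m$. For the complete system in (i), we do not decide the single value $p=p_d$.

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec:prelim} states the results we use and proves a local lower bound for transport costs. Sections~\ref{sec:holder} and~\ref{sec:linear} contain the proofs of Theorems~\ref{A} and~\ref{B}. The examples proving Theorem~\ref{C} are in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Subanalytic geometry}

By \cite[Proposition~2.14]{CCL}, we may regard $B$ and $M$ as compact real-analytic subsets of Euclidean spaces. The word \emph{definable} means globally subanalytic. Closed analytic subsets of $B\times M$ are definable. In particular, so is the incidence set $\mathcal X=\{(\gamma,x):x\in|\gamma|\}$. The superlevel sets of $(\gamma,x)\mapsto\mult_x\gamma$ are analytic \cite[Proposition~4.3.10]{BM}, so this function is bounded and definable.

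We use cell decomposition, dimension theory, definable choice and curve selection freely; see \cite{DM}. We also need the following facts.
\begin{enumerate}
\item[(S1)] \emph{Uniform finiteness} \cite{DM}. The finite members of a definable family of sets have bounded cardinality.
\item[(S2)] \emph{{\L}ojasiewicz inequalities} \cite{DM}. A positive definable function of $s>0$ is at least $cs^\beta$ near $0$, for some $\beta>0$. If $f$ is continuous and definable on a compact set and has a zero, then $\dist(\cdot,f^{-1}(0))\le C|f|^\alpha$ for some $\alpha>0$.
\item[(S3)] \emph{Kurdyka's decomposition} \cite{K92,KP}. A bounded definable set is a finite union of definable sets, in each of which any two points $z,z'$ are joined by a definable arc of length at most $C|z-z'|$.
\end{enumerate}

\subsection{Normal velocities}

Let $t\mapsto\gamma_t$ be a path in $B$. Suppose that, near $(t,x)$, the set $\{(t,x):x\in|\gamma_t|\}$ is a $C^1$ manifold on which $t$ is a submersion. The \emph{normal velocity} $\nu_t(x)\in T_xM$ is the vector orthogonal to $|\gamma_t|$ for which $(1,\nu_t(x))$ is tangent to this manifold.

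\begin{lemma}\label{lem:speed}
Let $\gamma:[a,b]\to B$ be continuous and definable. For all but finitely many $t$, the field $\nu_t$ is defined and bounded on a dense subset of $|\gamma_t|$ of full measure. For $1\le p\le\infty$, the $\W_p$-length of $\gamma$ is at most
\[
 \int_a^b\|\nu_t\|_{L^p(\mu(\gamma_t))}\,\dd t .
\]
If $f$ is a smooth map to a Riemannian manifold, defined near the union of the supports, then the same bound holds for the curve $f_\#\mu(\gamma_t)$, with $\dd f(\nu_t)$ in place of $\nu_t$.
\end{lemma}

\begin{proof}
After subdivision and power substitutions, we may assume that $\gamma$ is real analytic \cite[Proposition~2.13]{CCL}. By \cite[Lemmas~2.12, 3.6, 3.8 and~3.11]{CCL}, every parameter has a punctured neighborhood with the following properties: $\nu_t$ is defined on a dense set of full measure, it is bounded locally uniformly in $t$, and $(\mu(\gamma_t),\nu_t)$ solves the continuity equation. By compactness, only finitely many parameters are exceptional.

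Consider a compact interval without exceptional parameters, and embed $M$ isometrically in a Euclidean space. The superposition principle \cite[Theorem~8.2.1]{AGS} gives a random integral curve $X_t\in M$ of $\nu_t$ with law $\mu(\gamma_t)$ at each time. We have $\dM(X_s,X_t)\le\int_s^t|\nu_r(X_r)|\,\dd r$, so Minkowski's inequality gives
\[
 \W_p(\gamma_s,\gamma_t)\le\int_s^t\|\nu_r\|_{L^p(\mu(\gamma_r))}\,\dd r.
\]
This extends to all $s<t$ by the narrow lower semicontinuity of $\W_p$ and the triangle inequality. For the last assertion, use $f(X_t)$.
\end{proof}

\subsection{Rescaling cycles}

Let $\mathbb B_R\subset\C^n$ be the open ball of radius $R$ about the origin. Fix finitely many holomorphic charts onto $\mathbb B_3$ whose unit balls cover $M$, and assign to $x\in M$ the first chart whose unit ball contains it. In that chart, $x+z$ is defined for $|z|\le1$, and depends definably on $(x,z)$. Put $\ball(x,r):=x+\mathbb B_r$. These sets are uniformly comparable to Riemannian balls. Lelong's monotonicity formula \cite{Chirka} gives
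\begin{equation}\label{eq:lelong}
 \mu(\gamma)(\ball(x,r))\le Cr^{2q}\qquad(\gamma\in B,\ 0<r\le1).
\end{equation}
Let $\gamma^{x,r}$ be the pullback of $\gamma$ under $z\mapsto x+rz$. For a coupling $\pi$ and a set $U\subset M$, define the \emph{local cost}
\[
 \mathcal K_p(\pi,U):=\int_{(U\times M)\cup(M\times U)}\dM^p\,\dd\pi .
\]

\begin{lemma}\label{lem:cost}
Let $1\le p<\infty$, $\gamma_j,\eta_j\in B$, $x_j\in M$ and $0<r_j\le1/R$. Suppose that $\gamma_j^{x_j,r_j}$ and $\eta_j^{x_j,r_j}$ converge as currents on $\mathbb B_R$ to two distinct effective cycles, one of which may be zero. Then, for any couplings $\pi_j$ of $\mu(\gamma_j)$ and $\mu(\eta_j)$,
\[
 \liminf_{j\to\infty}r_j^{-2q-p}\,\mathcal K_p\bigl(\pi_j,\ball(x_j,Rr_j)\bigr)>0.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the lower limit and along which the pullbacks of $r_j^{-2}\omega$ converge uniformly to a positive $(1,1)$-form. The volume measure of an effective cycle for this form determines its support and multiplicities. Hence some $\varphi\in C_c^\infty(\mathbb B_R)$ has different integrals against the volume measures of the two limits.

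The function $\varphi_j(x_j+r_jz):=\varphi(z)$, extended by zero, is $C/r_j$-Lipschitz on $M$. By H\"older's inequality and \eqref{eq:lelong}, for large $j$,
\[
 cr_j^{2q}\le\Bigl|\int\bigl(\varphi_j(y)-\varphi_j(y')\bigr)\,\dd\pi_j(y,y')\Bigr|
 \le Cr_j^{-1}\,r_j^{2q(1-1/p)}\,\mathcal K_p\bigl(\pi_j,\ball(x_j,Rr_j)\bigr)^{1/p}.\qedhere
\]
\end{proof}

\section{H\"older geometry of the cycle space}\label{sec:holder}

By monotonicity in $p$, the inequalities of Theorem~\ref{A} reduce to an upper bound for $\Win{\infty,A}$ and a lower bound for $\W_1$.

\subsection{Marked points}

In the next proof, points are selected by maximizing a determinant, as in the construction of an Auerbach basis. Following extremal points along a definable family is also the idea behind Kurdyka's proof of the gradient inequality \cite{K98}.

\begin{proposition}\label{prop:marked}
Every definable set $A\subset B$ has a finite partition into definable $C^1$ manifolds $S$, each with a definable $C^1$ map $\Phi_S:S\to M^{k}$ for some $k=k(S)\ge0$, such that
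\[
 \|\nu_t\|_{L^\infty(\mu(\gamma_t))}\le C\Bigl|\frac{\dd}{\dd t}\Phi_S(\gamma_t)\Bigr|
\]
for every continuous definable path $\gamma$ in $S$ and almost every $t$.
\end{proposition}

\begin{proof}
We use induction on $\dim A$, the case of a finite set being trivial. It suffices to treat a $C^1$ cell $S$ of dimension $e$, which we identify with an open subset of $\R^e$. By induction, we may discard definable subsets of smaller dimension and pass to connected components.

\smallskip
\noindent\emph{Step 1: velocities on a generic cycle.}
The part $\mathcal X_S$ of $\mathcal X$ over $S$ has dimension $e+2q$. Let $X^\circ$ be the set of points near which it is a $C^1$ manifold of that dimension, projecting submersively to $S$. The projection cannot have rank less than $e$ on an open piece of dimension $e+2q$, since its fibers have dimension $2q$. Therefore $\dim(\mathcal X_S\setminus X^\circ)<e+2q$. After shrinking $S$, the complement of each fiber $X^\circ_\gamma$ in $|\gamma|$ has dimension less than $2q$, so $X^\circ_\gamma$ has full measure.

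For $(\gamma,x)\in X^\circ$ and $v\in\R^e$, let $N_{\gamma,x}v$ be the vector orthogonal to $T_x|\gamma|$ for the \emph{Euclidean} metric such that $(v,N_{\gamma,x}v)$ is tangent to $X^\circ$. The linear map $N_{\gamma,x}$ depends continuously and definably on $(\gamma,x)$. Along a path, $\nu_t(x)$ and $N_{\gamma_t,x}\dot\gamma_t$ are the shortest representatives of the same class in $T_xM/T_x|\gamma_t|$, for two uniformly equivalent metrics. Their lengths are thus uniformly comparable.

For a coordinate vector $v$, the set of $\gamma$ with $\sup_x|N_{\gamma,x}v|=\infty$ is definable. By Lemma~\ref{lem:speed}, it contains no segment parallel to $v$. It therefore has smaller dimension, and we discard it.

\smallskip
\noindent\emph{Step 2: choice of the points.}
The set of linear forms
\[
 K_\gamma:=\{v\mapsto\langle\xi,N_{\gamma,x}v\rangle:\ x\in X_\gamma^\circ,\ |\xi|\le1\}
\]
is now bounded for each $\gamma\in S$. We may assume that its span has constant dimension $k$. Choose definably pairs $(x_i(\gamma),\xi_i(\gamma))$, $1\le i\le k$, whose forms span a parallelepiped of volume at least half the supremum over all $k$-tuples in $K_\gamma$. By Cramer's rule, every element of $K_\gamma$ is a combination of these forms with coefficients in $[-2,2]$.

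After shrinking $S$ again, the maps $x_i$ are $C^1$. Since $(\gamma,x_i(\gamma))\in X^\circ$, the vector $N_{\gamma,x_i(\gamma)}v$ is the normal component of $\dd x_i(v)$. Hence
\[
 \sup_x|N_{\gamma,x}v|\le2\sum_{i=1}^k|N_{\gamma,x_i(\gamma)}v|\le2\sum_{i=1}^k|\dd x_i(v)|,
\]
and we take $\Phi_S=(x_1,\dots,x_k)$.
\end{proof}

\subsection{The upper bound}

The marked points may jump between strata. Such jumps cost nothing, because the cycle itself does not move.

\begin{proposition}\label{prop:upper}
If $A\subset B$ is connected, compact and definable, then $\Win{\infty,A}(\gamma,\eta)\le C|\gamma-\eta|^\alpha$ on $A\times A$, for some $\alpha>0$.
\end{proposition}

\begin{proof}
The graphs of the maps $\Phi_S$ are bounded and definable. Decompose them by (S3) into pieces $\Gamma_1,\dots,\Gamma_J$, and let $\pr$ denote projection to $B$. Lemma~\ref{lem:speed} and Proposition~\ref{prop:marked} give
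\begin{equation}\label{eq:piece}
 \Win{\infty,A}(\pr z,\pr z')\le C|z-z'|
\end{equation}
for $z,z'\in\Gamma_i$. Each point of $\overline\Gamma_i$ is the endpoint of a definable arc that otherwise lies in $\Gamma_i$. This arc has finite Euclidean length, and its projection lies in $A$. By the same two results, the $\W_\infty$-lengths of the tails of the projection tend to zero. Thus \eqref{eq:piece} holds on $\overline\Gamma_i$.

The closed sets $\pr\overline\Gamma_i$ cover the connected set $A$, and each has finite inner diameter. So $A$ has finite inner diameter.

Now let $\gamma=\pr z$ and $\eta=\pr z'$, with $(z,z')\in\overline\Gamma_i\times\overline\Gamma_j$. If the function $|\pr z-\pr z'|$ has no zero on this compact product, it is bounded below there, and the diameter bound suffices. Otherwise (S2) gives a point $(w,w')$ of the product with $\pr w=\pr w'$ and
\[
 |z-w|+|z'-w'|\le C|\gamma-\eta|^\alpha .
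\]
Apply \eqref{eq:piece} to $z,w$ and to $w',z'$, and take the least exponent over all pairs $(i,j)$.
\end{proof}

\subsection{The lower bound}

The form $\omega$ is only smooth, and $\W_1$ need not be definable. We bound it from below by a definable quantity that detects both supports and multiplicities.

\begin{proposition}\label{prop:lower}
There is $\beta>0$ such that $\W_1(\gamma,\eta)\ge c|\gamma-\eta|^\beta$ on $B\times B$.
\end{proposition}

\begin{proof}
We may assume $q<n$, since otherwise $B$ is a point. A \emph{box of size} $r\le1/3$ is a system of coordinates $(u,w)\mapsto x+rU(u,w)$, with $(u,w)\in\C^q\times\C^{n-q}$, $x\in M$ and $U$ unitary. It is \emph{adapted} to $\gamma$ if $|\gamma|$ misses the set $\{|u|\le1,\ 1\le|w|\le2\}$. In that case, the part of $\gamma$ in $\{|u|<1,\ |w|<1\}$ is a branched covering of the unit $u$-ball, possibly empty. Its degree equals $\int_\gamma\psi$, where
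\[
 \psi=\chi_1(u)\chi_2(w)\,\dd\!\vol(u).
\]
Here $\chi_1,\chi_2$ are fixed smooth functions with compact supports in $\{|u|<1\}$ and $\{|w|<2\}$, with $\int\chi_1=1$ and $\chi_2=1$ on $\{|w|\le1\}$. The degree is also the sum of the multiplicities of $\gamma$ at the points of a generic fiber. By (S1), it is therefore a definable function of the cycle and the box.

For $\gamma\ne\eta$, let $\rho(\gamma,\eta)$ be the supremum of the sizes of the boxes that are adapted to both cycles and give them different degrees. Such boxes exist: take a small one, centered at a smooth point of $|\gamma|\cup|\eta|$ where the multiplicities differ, with $\{w=0\}$ tangent to this set. The same box works for all nearby pairs, because adaptedness is an open condition and $\int_\gamma\psi$ is continuous in $\gamma$. By compactness, the definable function
\[
 s\longmapsto\inf\{\rho(\gamma,\eta):|\gamma-\eta|\ge s\}
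\]
is positive. By (S2), $\rho(\gamma,\eta)\ge c|\gamma-\eta|^{\beta'}$ for some $\beta'>0$.

It remains to show that $\W_1\ge c\rho^{2q+1}$. Otherwise there are pairs $\gamma_j,\eta_j$, distinguished by boxes $(x_j,r_j,U_j)$, with $\W_1(\gamma_j,\eta_j)=o(r_j^{2q+1})$. By \eqref{eq:lelong}, the rescaled cycles have bounded volume in $\mathbb B_3$. Bishop's compactness theorem for effective cycles \cite[\S16]{Chirka} gives a subsequence along which both converge, as currents, to effective cycles. We may also assume that $U_j$ converges. The integrals of $\psi$ over the two limits then differ by at least one. So the limits are distinct, which contradicts Lemma~\ref{lem:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The inequalities follow from Propositions~\ref{prop:upper} and~\ref{prop:lower}. They show that $\W_p$ and $\Win{p,A}$ induce the Barlet topology, in which $A$ is compact. In a compact metric space, two points joined by a rectifiable path are joined by a shortest one \cite[Proposition~2.5.19]{BBI}. Hence $\Win{p,A}$ is geodesic.
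\end{proof}

\section{The case of linear systems}\label{sec:linear}

We now prove Theorem~\ref{B}, so $q=n-1$. We join two nearby divisors inside the pencil they span, and cover the region where the pencil moves by balls on which the two divisors differ by a definite amount. On such a ball, of radius $r$, every coupling costs at least $cr^{2n-2+p}$, while the pencil costs at most $Cr^{2n-2+p}$ on average. A covering argument of Calder\'on--Zygmund type then adds up these estimates.

\subsection{Critical scales}

We may assume that the charts trivialize $L$. For $s\in E$ and $0<r\le1$, put
\[
 \|s\|_{x,r}:=\max_{|I|\le m}\frac{|\partial^Is(x)|}{I!}\,r^{|I|}.
\]
No nonzero section in $E$ vanishes to order greater than $m$. By compactness,
\begin{equation}\label{eq:jets}
 c\,r^m\|s\|\le\|s\|_{x,r}\le C\|s\|.
\end{equation}
Consequently, on any fixed ball in $\C^n$, the function $s(x+rz)/\|s\|_{x,r}$ differs from its Taylor polynomial of degree $m$ by $O(r)$, uniformly in $s$ and $x$.

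For nonzero $s_0,\sigma\in E$, write $s_t:=s_0+t\sigma$ and
\[
 \theta(x,r):=\frac{\|\sigma\|_{x,r}}{\|s_0\|_{x,r}},\qquad \kappa:=2^{1/(m(2m+1))}.
\]
We call $(s_0,\sigma,x,r)$ \emph{critical} if
\begin{equation}\label{eq:critical}
 \tfrac18\le\theta(x,r)\le\tfrac14,\qquad\theta(x,r/\kappa)\ge\kappa\,\theta(x,r).
\end{equation}

\begin{lemma}\label{lem:stopping}
Suppose that $\|s_0\|=1$ and that $\|\sigma\|$ is smaller than a suitable constant. For every $x$ with $|s_0(x)|<2|\sigma(x)|$ there is $r(x)\le C\|\sigma\|^{1/m}$ such that $(s_0,\sigma,x,r(x))$ is critical.
\end{lemma}

\begin{proof}
By \eqref{eq:jets}, $\theta(x,r)\le C\|\sigma\|r^{-m}$. This bounds every critical radius as claimed, and gives $\theta(x,1)<1/8$. On the other hand, $\theta(x,r)>1/2$ for small $r$. So there is an interval of radii on which $\theta(x,\cdot)$ starts at $1/4$, ends at $1/8$, and stays between these values.

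As a function of $\log r$, the function $\log\theta$ is piecewise linear, with at most $2m+1$ pieces and integer slopes in $[-m,m]$. On one of the pieces within our interval it drops by at least $\log2/(2m+1)$. That piece has slope at most $-1$ and length at least $\log\kappa$. Its right endpoint is the required radius.
\end{proof}

Given a sequence of critical quadruples with $r_j\to0$, put
\[
 P_j(z):=\frac{s_{0,j}(x_j+r_jz)}{\|s_{0,j}\|_{x_j,r_j}},\qquad
 Q_j(z):=\frac{\sigma_j(x_j+r_jz)}{\|s_{0,j}\|_{x_j,r_j}}.
\]
By the first condition in \eqref{eq:critical}, a subsequence converges locally uniformly on $\C^n$ to a pair $(P,Q)$ of nonzero polynomials of degree at most $m$. We call it a \emph{limit pair}. The second condition passes to the limit, whereas the ratio of the jet norms of two proportional polynomials is independent of the radius. Hence \emph{$P$ and $Q$ are linearly independent}.

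\subsection{Estimates at a critical scale}

\begin{lemma}\label{lem:local-lower}
Let $1\le p<\infty$. There are $R,c,r_0>0$ with the following property. If $(s_0,\sigma,x,r)$ is critical, $r\le r_0$, $U=\ball(x,Rr)$, and $\pi$ is a coupling of $\mu_0=\mu(\Div s_0)$ and $\mu_1=\mu(\Div s_1)$, then
\[
 \mathcal K_p(\pi,U)\ge cr^{2n-2+p},\qquad
 (\mu_0+\mu_1)(U)\ge cr^{2n-2},\qquad
 \vol\bigl(U\cap\{|s_0|<|\sigma|\}\bigr)\ge cr^{2n}.
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $R=j$, $c=1/j$ and $r_j\le j^{-2}$. Let $(P,Q)$ be a limit pair. The polynomials $P$ and $P+Q$ are not proportional, so their divisors in $\C^n$ differ. The rational function $P/Q$ is nonconstant, so the open set $\{|P|<|Q|\}$ is nonempty. Choose a fixed ball $\mathbb B_{R_0}$ that meets this set and in which the two divisors differ.

The divisors of $P_j$ and $P_j+Q_j$ converge as currents to those of $P$ and $P+Q$, by the Poincar\'e--Lelong formula. Hence, for large $j$, all three inequalities hold on $\ball(x_j,R_0r_j)$ with a constant independent of $j$. The first follows from Lemma~\ref{lem:cost}, the second from the fact that one limit divisor is nonzero in $\mathbb B_{R_0}$, and the third from uniform convergence. This is a contradiction.
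\end{proof}

Let $Z_t:=\{s_t=0,\ \sigma\ne0\}$, a level set of the holomorphic function $-s_0/\sigma$. For all but countably many $t$, the differential $\dd s_t$ does not vanish on $Z_t$. When $t$ moves at unit speed in any direction, the normal speed on $Z_t$ is then $|\sigma|/|\dd s_t|$. The remaining points of $\Div s_t$ belong to every member of the pencil, so their normal velocity is zero wherever it is defined.

\begin{lemma}\label{lem:local-upper}
Let $a\ge0$ satisfy $a+p(1-1/m)<2$, and put $w(t):=|t|^{-a}+|t-1|^{-a}$. For every $R'>0$ there are $C,r_0>0$ such that every critical quadruple with $r\le r_0$ satisfies
\[
 \int_{|t|<2}w(t)\int_{Z_t\cap\ball(x,R'r)}\Bigl(\frac{|\sigma|}{|\dd s_t|}\Bigr)^p\dd\!\vol\,\dd^2t\le Cr^{2n-2+p}.
\]
\end{lemma}

\begin{proof}
Arguing by contradiction, it suffices to consider a sequence with $r_j\to0$ and limit pair $(P,Q)$, and to bound the rescaled integrals
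\[
 \int_{|t|<2}w(t)\int_{\{G_j=0,\ Q_j\ne0\}\cap\mathbb B_{R'}}
 \Bigl(\frac{|Q_j|}{|\nabla_zG_j|}\Bigr)^p\dd\mathcal H^{2n-2}\,\dd^2t,
 \qquad G_j:=P_j+tQ_j,
\]
for large $j$. By compactness, we need only bound the contribution of some neighborhood, independent of $j$, of a given point $(t_0,z_0)$.

\smallskip
\noindent\emph{Step 1: reduction to one variable.}
The polynomial $P+t_0Q$ is nonzero. Choose unitary coordinates such that it does not vanish identically on any coordinate line through $z_0$. At each point, some partial derivative of $G_j$ has modulus at least $n^{-1/2}|\nabla_zG_j|$. By symmetry, we may restrict to the set where this holds for the last one. Write $z=(u,\zeta)\in\C^{n-1}\times\C$. On that set the hypersurface is locally a graph $\zeta=\zeta(t,u)$, and
\[
 \dd\mathcal H^{2n-2}\le n\,\dd\!\vol(u),\qquad |Q_j|/|\nabla_zG_j|\le|\partial_t\zeta|.
\]

Choose a disk $D$ about $\zeta_0$ of diameter at most one, and $\delta>0$, such that $|G_j|\ge c$ whenever $\zeta\in\partial D$, $|t-t_0|<2\delta$, $|u-u_0|<\delta$ and $j$ is large. By the argument principle, $G_j(t,u,\cdot)$ has at most $m$ zeros $\zeta_i$ in $D$, counted with multiplicity. If there are none, there is nothing to prove. Otherwise the minimum principle, applied to $G_j/\prod_i(\zeta-\zeta_i)$, gives
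\begin{equation}\label{eq:roots}
 |G_j(t,u,\zeta)|\ge c\min_i|\zeta-\zeta_i|^m\qquad(\zeta\in D).
\end{equation}

\smallskip
\noindent\emph{Step 2: the speed of a root.}
Fix $j$ and $u$. If $P_j(u,\cdot)$ and $Q_j(u,\cdot)$ are linearly dependent, roots with $Q_j\ne0$ occur for at most one $t$. Otherwise $F:=-P_j(u,\cdot)/Q_j(u,\cdot)$ is a nonconstant meromorphic function near $\overline D$. Let $\Sigma\subset\C$ be its set of finite critical values on $D$. The corresponding critical points are among the finitely many zeros of $P_j\partial_\zeta Q_j-Q_j\partial_\zeta P_j$ in $D$. Since $E$ is finite dimensional, the Wronskians of pairs of sections along disks in the charts form a definable family. By (S1), the cardinality of $\Sigma$ is bounded independently of $j$ and $u$.

Let $|t-t_0|<\delta$, $t\notin\Sigma$, and put $\rho(t):=\min\{\delta,\dist(t,\Sigma)\}$. Over the disk $|t'-t|<\rho(t)$, the map $F|_D$ is proper and unramified. Every root with $Q_j\ne0$ therefore extends to a holomorphic function $\zeta(t')$ on this disk. We have
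\[
 |G_j(t,u,\zeta(t'))|=|t-t'|\,|Q_j(u,\zeta(t'))|\le C\rho(t).
\]
By \eqref{eq:roots}, the image of $\zeta$ lies in a union of at most $m$ disks of radius $C\rho(t)^{1/m}$. Being connected, it has diameter at most $C\rho(t)^{1/m}$. Cauchy's estimate gives
\[
 |\partial_t\zeta|\le C\rho(t)^{1/m-1}.
\]

Put $e:=p(1-1/m)$. The function $w\rho^{-e}$ is bounded by $Cw$ plus a bounded number of terms of the form
\[
 |t-b|^{-a}|t-b'|^{-e}\le|t-b|^{-a-e}+|t-b'|^{-a-e}.
\]
Since $a+e<2$, its integral over $|t-t_0|<\delta$ is uniformly bounded. Summing over the roots and integrating in $u$ finishes the proof.
\end{proof}

\subsection{The bi-Lipschitz comparison}

We pass from an area integral to a length by averaging over broken segments. This standard device is also used in \cite[Section~3]{Yang}.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\|s_0\|=1$ and $\sigma=s_1-s_0$, with $\|\sigma\|\le\varepsilon$ and $\varepsilon$ small. If $\sigma$ is a multiple of $s_0$, all the quantities in the theorem vanish, so we exclude this case. Put $\Omega:=\{|s_0|<2|\sigma|\}$, and let $R$ be as in Lemma~\ref{lem:local-lower}. By Lemma~\ref{lem:stopping} and Vitali's covering lemma, there are countably many points $x_i\in\Omega$, with radii $r_i=r(x_i)$, such that the balls $U_i:=\ball(x_i,Rr_i)$ are disjoint and the balls $\ball(x_i,R'r_i)$ cover $\Omega$. Here $R'$ is a fixed multiple of $R$. For small $\varepsilon$, Lemmas~\ref{lem:local-lower} and~\ref{lem:local-upper} apply to all these balls. Set
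\[
 \mathcal S:=\sum_ir_i^{2n-2+p}.
\]

Let $\pi$ be an optimal coupling. Each point of $M\times M$ contributes to at most two of the local costs $\mathcal K_p(\pi,U_i)$. Hence
\begin{equation}\label{eq:Slower}
 \mathcal S\le C\,\W_p(\Div s_0,\Div s_1)^p.
\end{equation}

Since $p<p_m$, we can choose $a$ with
\[
 \max\{0,2-p\}<a<2-p(1-1/m).
\]
Let $h(t)$ be the $L^p(\mu(\Div s_t))$-norm of the normal speed of the pencil. For $|t|<2$ we have $Z_t\subset\Omega$, so Lemma~\ref{lem:local-upper} gives $\int_{|t|<2}wh^p\,\dd^2t\le C\mathcal S$. Join $0$ to $1$ by the segments $[0,\tau]$ and $[\tau,1]$, apply Lemma~\ref{lem:speed}, and average over $|\tau-\frac12|<\frac12$. Polar coordinates about $0$ and $1$ give
\begin{equation}\label{eq:Supper}
 \Win{p,A}(\Div s_0,\Div s_1)
 \le C\sum_{b\in\{0,1\}}\int_{|t-b|<1}\frac{h(t)}{|t-b|}\,\dd^2t\le C\mathcal S^{1/p}.
\end{equation}
The last step is H\"older's inequality: because $a>2-p$, the function $|t|^{a/p-1}$ lies in $L^{p'}$ of the unit disk, where $p'$ is the conjugate exponent.

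Inequalities \eqref{eq:Slower} and \eqref{eq:Supper} give $\Win{p,A}\le C\W_p$ near the diagonal. By the second inequality of Lemma~\ref{lem:local-lower}, $\sum_ir_i^{2n-2}\le C$. Hence $\mathcal S\le C\sup_ir_i^p\le C\|\sigma\|^{p/m}$. Choosing representatives with $\sigma\perp s_0$, we obtain $\Win{p,A}\le C\mathsf d_{\mathrm{FS}}^{1/m}$ near the diagonal. Away from the diagonal both bounds follow from Theorem~\ref{A}, since $\Win{p,A}$ is bounded above and $\W_p$ is bounded below.

Finally, let $p=2$. We have shown that $\W_2(\Div s_0,\Div s_1)^2$ is comparable to $\mathcal S=\sum_ir_i^{2n}$. The volume of $\{|s_0|<|\sigma|\}$ is at most $C\mathcal S$ because the enlarged balls cover $\Omega$. It is at least $c\mathcal S$ by the third inequality of Lemma~\ref{lem:local-lower}. This proves \eqref{eq:formula}.
\end{proof}

Fix a smooth Hermitian metric on $L$. The \emph{log canonical threshold} of $\Div s_0$ is the supremum $\lambda$ of the numbers $l>0$ for which $|s_0|^{-2l}$ is integrable on $M$.

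\begin{corollary}\label{cor:lct}
Suppose that $E$ has no base points, and fix $s_0\in E\setminus\{0\}$. For small $\delta>0$,
\[
 c\,\delta^{\lambda}\le\sup_{\|\sigma\|\le\delta}\Win{2,A}\bigl(\Div s_0,\Div(s_0+\sigma)\bigr)\le C\,\delta^\lambda|\log\delta|^{(n-1)/2}.
\]
\end{corollary}

\begin{proof}
If $\|\sigma\|\le\delta$, then $\{|s_0|<|\sigma|\}\subset\{|s_0|<C\delta\}$. If $(\sigma_i)$ is an orthonormal basis of $E$, the sets $\{|s_0|<\delta|\sigma_i|\}$ cover $\{|s_0|<c\delta\}$, because the $\sigma_i$ have no common zero. Now apply Theorem~\ref{B} and the estimate
\[
 c\,\delta^{2\lambda}\le\vol\{|s_0|<\delta\}\le C\delta^{2\lambda}|\log\delta|^{n-1}
\]
of \cite[Proposition~1.7]{DK}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Moving a branch point}

The first two parts of Theorem~\ref{C} come from thin branched covers of a hyperplane. For large $p$, many small displacements of the branch locus cost much more than a single large one.

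Use homogeneous coordinates $[x:y:z:\xi]$ on $\CP^n$, with $\xi\in\C^{n-2}$. Fix $2\le k\le d$. For $t\ge0$ and $0\le b\le1$, set
\[
 g_b:=(x-bz)z^{k-1},\qquad Y_{t,b}:=\Div(y^k-t^kg_b),\qquad\gamma_{t,b}:=Y_{t,b}+(d-k)\Div z.
\]
In this subsection we write $\alpha:=1/k+2/p$. We put $\ell(b):=b^\alpha$ if $p>p_k$, and $\ell(b):=b^{1/k}$ otherwise. All constants are independent of $b$ and of the integer $N$ below.

\begin{lemma}\label{lem:outer}
We have $\limsup_{t\to0}t^{-1}\W_p(\gamma_{t,0},\gamma_{t,b})\le C\ell(b)$.
\end{lemma}

\begin{proof}
The common component can be left in place, so it suffices to treat the divisors $Y_{t,b}$. Let $H=\{y=0\}$, let $\pr$ be the projection to $H$ that forgets $y$, and write $X=(x,z,\xi)$ with $|X|=1$. The points of $Y_{t,b}$ over $[X]$ are given by $y=t\,g_b(X)^{1/k}$. Their velocity $V$ is tangent to the fibers of $\pr$, and $|V|\le C|g_b(X)|^{1/k}$.

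The component $V^T$ tangent to $Y_{t,b}$ tends to zero uniformly as $t\to0$. Indeed, where $|g_b|$ is small, so is $V$. Elsewhere the sheets converge in $C^1$ to $H$, which is orthogonal to the fibers. Since $\nu_t=V-V^T$, we have $\dd\pr(\nu_t)=-\dd\pr(V^T)$. By Lemma~\ref{lem:speed}, the $\infty$-Wasserstein distance from $\pr_\#\mu(Y_{t,b})$ to $\mu(H)$ is therefore $o(t)$.

We can thus choose random unit vectors $X,X_0,X_1$, within distance $o(t)$ of one another, whose classes have laws $\mu(H)$, $\pr_\#\mu(Y_{t,0})$ and $\pr_\#\mu(Y_{t,b})$. Multiplying $y$ by a $k$-th root of unity preserves both measures upstairs, so each is uniform on the fibers of $\pr$. Matching the fiber over $[X_0]$ with the fiber over $[X_1]$ gives a coupling with displacement at most
\[
 o(t)+Ct\min_{\zeta^k=1}\bigl|g_0(X)^{1/k}-\zeta g_b(X)^{1/k}\bigr|
 \le o(t)+Ct\min\{b^{1/k},\,b|x|^{1/k-1}\}.
\]
The coordinate $x$ of a uniformly distributed unit vector has bounded density on the unit disk. Hence the last minimum has $L^p$-norm at most $C\ell(b)$.
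\end{proof}

For two monic polynomials, let $\Haus$ denote the Hausdorff distance between their sets of roots. When $p=\infty$, the mean in \eqref{eq:chain} is understood as a maximum.

\begin{lemma}\label{lem:chain}
Let $A$ be a linear system containing all the $\gamma_{t,b}$, and suppose that $\Win{p,A}\le C\W_p$. For every $N\ge1$ and $0<b\le1$ there are monic polynomials $\Pi_0,\dots,\Pi_N$ of degree $k$ in a variable $v$, with coefficients holomorphic and bounded by $C$ on $|x|<1$, such that
\[
 \Pi_0=v^k-x,\qquad\Pi_N=v^k-x+b,
\]
and the numbers $D_i:=\|\Haus(\Pi_{i-1},\Pi_i)\|_{L^p(|x|<1)}$ satisfy
\begin{equation}\label{eq:chain}
 \Bigl(\frac1N\sum_{i=1}^ND_i^p\Bigr)^{1/p}\le\frac{C\ell(b)}N.
\end{equation}
For the system in Theorem~\ref{C}\textup{(ii)}, each $\Pi_i-v^m$ is an affine function of $x$ alone.
\end{lemma}

\begin{proof}
Cut a geodesic from $\gamma_{t,0}$ to $\gamma_{t,b}$ into $N$ equal parts. By Lemma~\ref{lem:outer}, for small $t$ the resulting cycles $\gamma^i_t$ satisfy $\W_p(\gamma_t^{i-1},\gamma_t^i)\le Ct\ell(b)/N$. They all converge to $\gamma_{0,0}$ as $t\to0$. Thus, in the chart $z=1$, the part of $\gamma^i_t$ in $\{|x|<2,\ |\xi|<2,\ |y|<1\}$ is the divisor of a Weierstrass polynomial of degree $k$ in $y$. Substituting $y=tv$ and dividing by $t^k$ gives a monic polynomial $\Pi_{i,t}(x,\xi,v)$.

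The measure $\mu(\gamma^i_t)$ dominates a constant multiple of Lebesgue measure in $(x,\xi)$, lifted to the roots. We use this together with the elementary inequality
\begin{equation}\label{eq:support}
 \|\dist(\cdot,|\eta|)\|_{L^p(\mu(\gamma))}\le\W_p(\gamma,\eta).
\end{equation}
Taking $\gamma=\gamma^i_t$ and $\eta=\gamma_{t,0}$ shows that the largest modulus of a root of $\Pi_{i,t}$ is bounded in $L^p$. This function is plurisubharmonic, so it is locally uniformly bounded. By Montel's theorem, $\Pi_{i,t}\to\Pi_i$ locally uniformly along a sequence $t\to0$.

Fix $(x,\xi)$, and let $v_t\to v$ be roots of $\Pi_{i,t}(x,\xi,\cdot)$. The point of $|\gamma^{i'}_t|$ nearest to $(x,\xi,tv_t)$ is at distance $O(t)$. It therefore has the form $(x_t,\xi_t,tv_t')$ with $(x_t,\xi_t)\to(x,\xi)$, and $v'_t$ accumulates only at roots of $\Pi_{i'}(x,\xi,\cdot)$. So the lower limit of its distance from $(x,\xi,tv_t)$, divided by $t$, is at least $c$ times the distance from $v$ to these roots. Fatou's lemma and \eqref{eq:support}, used in both directions, give
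\[
 \|\Haus(\Pi_{i-1},\Pi_i)\|_{L^p(|x|<1,\,|\xi|<1)}\le C\ell(b)/N.
\]
By Fubini's theorem, or by continuity if $p=\infty$, some fixed $\xi$ satisfies \eqref{eq:chain}. The last assertion holds for the $\Pi_{i,t}$, and hence for their limits.
\end{proof}

Write $\Pi_i=v^k-x+\sum_{j<k}c_{ij}(x)v^j$. On the annulus $1/2<|x|<1$, the $k$ roots of $\Pi_0$ are uniformly separated and those of $\Pi_i$ are bounded. So $|c_{ij}|\le C\,\Haus(\Pi_0,\Pi_i)$ there. By \eqref{eq:chain}, $\sum_iD_i\le C\ell(b)$. Cauchy's formula, averaged over circles in the annulus, yields
\begin{equation}\label{eq:coeff}
 |c_{ij}(x)|\le C\ell(b)\qquad(|x|\le1/2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}\textup{(i)}]
Let $k\ge2$ be the least integer with $p>p_k$. Then $k\le d$ and $\alpha<1$. If $k\ge3$, minimality gives $2/p\ge(k-2)/(k-1)>(k-2)/k$. Therefore $\alpha+1/k>1$ in all cases except $p=\infty$, where $k=2$ and equality holds.

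Suppose that $\Win{p,A}\le C\W_p$. Fix $N$, apply Lemma~\ref{lem:chain}, and let $b\to0$. By \eqref{eq:coeff} and Cauchy's estimate,
\[
 b^{-1}\Pi_i(bu,b^{1/k}v)=v^k+\lambda_iv-u+\beta_i+o(1)
\]
locally uniformly in $(u,v)$. Here $\beta_i=c_{i0}(0)/b$. For finite $p$ we have $\lambda_i=0$, and for $p=\infty$ the number $\lambda_i=c_{i1}(0)/\sqrt b$ is bounded.

The rescaling multiplies $D_i$ by $b^{-\alpha}$, and $b^{-\alpha}D_i$ is bounded by \eqref{eq:chain}. If $\beta_{i-1}$ were bounded and $\beta_i$ unbounded, the rescaled Hausdorff distance would tend to infinity uniformly on $|u|<1$ along a sequence. Since $\beta_0=0$, all the $\beta_i$ are bounded. Along a subsequence we obtain limits
\[
 R_i=v^k+\lambda_iv-u+\beta_i,\qquad \widetilde D_i=\lim b^{-\alpha}D_i\ge\|\Haus(R_{i-1},R_i)\|_{L^p(\C)}.
\]

Put $u_i:=\beta_i-\lambda_i^2/4$, so that $u_0=0$ and $u_N=1$, and let $\Delta_i:=|u_i-u_{i-1}|$. The roots of $R_i$ form a regular $k$-gon of radius $|u-u_i|^{1/k}$. On the disk $|u-u_i|<\Delta_i/4$, the diameters of the polygons of $R_{i-1}$ and $R_i$ differ by at least $c\Delta_i^{1/k}$. Hence $\widetilde D_i\ge c\Delta_i^\alpha$. Since $1/\alpha\le p$, the power mean inequality and \eqref{eq:chain} give
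\[
 1\le\sum_{i=1}^N\Delta_i\le C\sum_{i=1}^N\widetilde D_i^{1/\alpha}\le CN^{1-1/\alpha}.
\]
This is false for large $N$, because $\alpha<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}\textup{(ii)}]
Now $n=2$, $k=d=m$ and $p(1-1/m)=2$. Suppose that $\Win{p,A}\le C\W_p$. By Lemma~\ref{lem:chain} and \eqref{eq:coeff}, we can fix $b>0$ so small that, for every $N$,
\[
 \Pi_i=v^m-f_i(x),\qquad f_i(x)=a_i(x-u_i),\qquad |a_i-1|,\ |u_i|\le\tfrac1{10}.
\]
Put $\Delta_i:=|u_i-u_{i-1}|$. Factoring a difference of $m$-th powers gives
\[
 \Haus(\Pi_{i-1},\Pi_i)\ge\frac{|f_i-f_{i-1}|}{m\max\{|f_i|,|f_{i-1}|\}^{1-1/m}}.
\]
The denominator is bounded and $f_i-f_{i-1}$ is affine, so $|a_i-a_{i-1}|+\Delta_i\le CD_i$. On the annulus $\Delta_i<|x-u_i|<1/2$, the same inequality gives
\[
 \Haus(\Pi_{i-1},\Pi_i)\ge c\,\Delta_i|x-u_i|^{1/m-1}-C|a_i-a_{i-1}|.
\]
Taking $L^p$-norms, we get $\Delta_i|\log(2\Delta_i)|^{1/p}\le CD_i$ whenever $\Delta_i\ne0$. By \eqref{eq:chain}, we also have $\Delta_i\le CD_i\le CN^{1/p-1}$. Thus, for large $N$,
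\[
 b\le\sum_i\Delta_i\le C(\log N)^{-1/p}\sum_iD_i\le C(\log N)^{-1/p},
\]
which is a contradiction.
\end{proof}

\subsection{A component with a cusp}

\begin{proof}[Proof of Theorem~\ref{C}\textup{(iii)}]
Choose $j\ge1$ with $(2j+1)\varepsilon>2$. In $\CP^3$, let
\[
 H_1=\{x_3=0\},\qquad H_2=\{x_1^2x_0^{2j-1}-x_2^{2j+1}+x_3h=0\},
\]
where $h$ is a general form of degree $2j$. The curve $\Gamma=H_1\cap H_2$ has the cusp $x_1^2=x_2^{2j+1}$ in the chart $x_0=1$. The surface $H_2$ is smooth off $\Gamma$ by Bertini's theorem. It is smooth along $\Gamma$ because $h$ does not vanish at the singular points of $\Gamma$.

Let $M$ be the blow-up of $\CP^3\times\CP^1$ along the disjoint surfaces $H_1\times\{0\}$ and $H_2\times\{\infty\}$, with any K\"ahler form. Denote the exceptional divisors by $E_1,E_2$, and the strict transform of $\{y\}\times\CP^1$ by $F_y$.

An effective cycle homologous to $F_y$, $y\in\Gamma$, has degree zero over $\CP^3$ and degree one over $\CP^1$. It is therefore the sum of some $F_{y'}$ and of exceptional lines. Its intersection number with each $E_i$ is $1$. Now $F_{y'}\cdot E_i$ equals $1$ if $y'\in H_i$ and $0$ otherwise, while an exceptional line in $E_i$ contributes $-1$. So $y'\in\Gamma$ and no exceptional line occurs. Since the homology class is constant on components, $B:=\{[F_y]:y\in\Gamma\}$ is a connected component of the Barlet space.

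Over the chart $x_0=1$, write $H_i=\{h_i=0\}$. Then $M$ is the submanifold
\[
 \{a_1w_1=b_1h_1(y)w_0,\ \ a_2w_0=b_2h_2(y)w_1\}\subset\C^3\times(\CP^1)^3,
\]
with coordinates $(y,[w_0:w_1],[a_1:b_1],[a_2:b_2])$. For $y\in\Gamma$, the curve $F_y$ is given by $a_1=a_2=0$. Hence, near the cusp, identifying $F_y$ with $F_{y'}$ through $[w_0:w_1]$ moves points by $O(|y-y'|)$.

Under this identification, the normalized area densities $\varrho,\varrho'$ on the round sphere are bounded below, and they differ uniformly by $O(|y-y'|)$. Following Moser's argument, solve $\Delta\phi=\varrho-\varrho'$. The flow of $\nabla\phi/((1-s)\varrho+s\varrho')$, $0\le s\le1$, carries $\varrho$ to $\varrho'$ and has speed $O(|y-y'|)$. Therefore
\[
 \W_\infty([F_y],[F_{y'}])\le C|y-y'|.
\]

On the other hand, the Lipschitz projection $M\to\CP^3$ sends $\mu([F_y])$ to the Dirac mass at $y$. So $\Win{1,B}$ is at least a constant times the length distance in $\Gamma$. Take the points $y_\pm$ with $(x_1,x_2)=(\pm t^{2j+1},t^2)$, for small $t>0$. A path in $\Gamma$ joining them either leaves a fixed neighborhood of the cusp, or has an $x_2$-coordinate that reaches zero or winds around it. Consequently
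\[
 \Win{1,B}([F_{y_+}],[F_{y_-}])\ge ct^2,\qquad \W_\infty([F_{y_+}],[F_{y_-}])\le Ct^{2j+1},
\]
and the claim follows as $t\to0$.
\end{proof}

\end{document}
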